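\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Glauber dynamics with flips on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glauber dynamics for the hard-core model on the hypercube $Q_d$ mixes slowly, because it rarely passes between the mostly even and the mostly odd independent sets. \emph{Glauber dynamics with flips} removes this bottleneck by also applying an automorphism that exchanges the two parity classes. Geisler, Kang, Sarantis and Wdowinski asked whether this chain mixes in time polynomial in $2^d$ when the fugacity is bounded.

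We show that it does not. For every fixed fugacity $\lambda>0$, its mixing time lies between $\exp(2^d/d^{C})$ and $\exp(C2^d\sqrt{\log d}/d)$, where $C=C(\lambda)$. The lower bound holds whichever automorphisms are allowed. The upper bound shows that flips do reduce the exponent, which is at least $2^d/d^{1/2+o(1)}$ without them.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{hard-core model} on a graph $G$ with \emph{fugacity} $\lambda>0$ is the probability measure $\mu$ on the independent sets of $G$ given by
\[
\mu(I)=\frac{\lambda^{|I|}}{Z},\qquad\text{where } Z=\sum_{I}\lambda^{|I|}.
\]
The usual way to sample from $\mu$ is \emph{Glauber dynamics}. One update of this Markov chain picks a uniformly random vertex $v$ and removes it from the current set. If no neighbor of $v$ is occupied, then $v$ is put in with probability $\lambda/(1+\lambda)$.

One of the best understood host graphs is the hypercube $Q_d$. Its vertex set $V=\{0,1\}^d$ has size $n=2^d$ and splits into the classes $\Ev$ and $\Od$ of vertices with even and odd weight. Korshunov and Sapozhenko~\cite{KS83} found the asymptotic number of its independent sets, and Galvin~\cite{Ga11} and Jenssen and Perkins~\cite{JP20} extended their work to a wide range of fugacities. For every fixed $\lambda>0$, a typical independent set lies almost entirely in $\Ev$ or almost entirely in $\Od$. These two phases obstruct mixing. While Glauber dynamics is fast for $\lambda<2/(d-2)$~\cite{LV99}, Galvin and Tetali~\cite{GT06} proved that its mixing time for fixed $\lambda$ is at least $\exp(n/d^{1/2+o(1)})$.

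Since the two phases are mirror images, there is an obvious remedy. Let the \emph{flip} be the automorphism of $Q_d$ that changes the first coordinate. One step of \emph{Glauber dynamics with flips} makes a Glauber update and then applies the flip with probability $1/2$. This chain is still reversible with respect to $\mu$, and it moves freely between the phases. Geisler, Kang, Sarantis and Wdowinski~\cite{GKSW26} asked whether any bottleneck remains.

\begin{question}[{\cite[Question 5.3]{GKSW26}}]\label{q:main}
For bounded $\lambda$, is the mixing time of Glauber dynamics with flips on $Q_d$ polynomial in $n$?
\end{question}

There are reasons to hope for a positive answer. For the low-temperature Ising model on the complete graph, Levin, Luczak and Peres~\cite{LLP10} showed that the dynamics is fast once the two phases are identified. On bipartite expanders at large fugacity, each phase can be sampled efficiently~\cite{JKP20}, even by a suitably restricted Glauber dynamics~\cite{CGGPSV21}. Gheissari and Sinclair~\cite{GS23} proved that, on tori and random regular graphs, low-temperature Ising dynamics avoids exponential slowdown when started from a random ground state. However, none of these results applies to Question~\ref{q:main}, and the bottleneck of~\cite{GT06} is destroyed by a single flip.

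Our main result answers the question in the negative for every fixed $\lambda$, and determines the logarithm of the mixing time up to a power of $d=\log_2 n$.

\begin{theorem}\label{thm:main}
For every $\lambda>0$ there is $C>0$ such that, for all large $d$, the mixing time of Glauber dynamics with flips on $Q_d$ satisfies
\[
\exp\left(\frac{n}{d^{C}}\right)\le \tmix\le \exp\left(\frac{Cn\sqrt{\log d}}{d}\right).
\]
The lower bound still holds if each update is followed by a random automorphism of $Q_d$ with an arbitrary fixed distribution.
\end{theorem}

For the lower bound, we put one phase below the middle layers of the cube and the other phase above them. The wall between the phases is almost as expensive as a spherical wall can be, and it could save all of this cost by moving to a pole. Nevertheless, we show that it is pinned. The main step is a weighted isoperimetric inequality for half of the cube, which we derive by applying Harper's theorem in random subcubes. The inequality is then combined with Sapozhenko's graph containers~\cite{Sa87}.

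For the upper bound, we show that no such obstruction is as strong as the one between the two phases. For a family $\cA$ of independent sets, let $Z(\cA):=\sum_{I\in\cA}\lambda^{|I|}$ and
\[
\nabla(\cA):=\sum_{I}\sum_{v\in I}\lambda^{|I|}\,\big|\mathbf 1_{\cA}(I)-\mathbf 1_{\cA}(I\setminus\{v\})\big|.
\]
For $D\subseteq V$, let $\mu_D$ be the hard-core measure on the induced subgraph $Q_d[D]$. The following key lemma says that every sufficiently isolated family contains most of one of the two ground states.

\begin{lemma}\label{lem:key}
For every $\lambda>0$ there is $K>0$ such that the following holds for all large $d$. If $\cA$ is nonempty and $\nabla(\cA)\le \exp(-Kn\sqrt{\log d}/d)\,Z(\cA)$, then $\mu_{\Ev}(\cA)\ge 3/4$ or $\mu_{\Od}(\cA)\ge 3/4$.
\end{lemma}

Its proof approximates $\cA$ by the independent sets inside a single vertex set, and then folds this set along reflections of the cube until it becomes $\Ev$ or $\Od$. The folding adapts the proof of the chessboard estimate by Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS78}. What we add is that each fold can be carried out one vertex at a time without leaving $\cA$.

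Section~\ref{sec:prelim} collects the tools that we need. The lower bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:wall}. Lemma~\ref{lem:key} and the upper bound are proved in Section~\ref{sec:fold}, which does not depend on Section~\ref{sec:wall}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda>0$ is fixed and $d$ is sufficiently large. Implicit constants may depend on $\lambda$ unless they are called absolute. Logarithms without a subscript are natural, and $|x|$ is the weight of $x\in V$. We put
\[
p:=\frac{\lambda}{1+\lambda},\qquad q:=\frac1{1+\lambda},\qquad \psi:=\frac{\kappa d}{8},
\]
where $\kappa\in(0,1)$ is defined by $q^{\kappa}=1-p^2=(1+2\lambda)/(1+\lambda)^2$. For $D\subseteq V$, let $\cI(D)$ be the family of independent subsets of $D$ and let $Z_D:=Z(\cI(D))$. We often use the simple bounds
\[
qZ_D\le Z_{D\setminus\{v\}}\le Z_D\le(1+\lambda)^{|D|}\qquad\text{and}\qquad Z\ge Z_{\Ev}=(1+\lambda)^{n/2}.
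\]
In the other direction, a theorem of Kahn~\cite{Ka01}, extended to all $\lambda$ by Galvin and Tetali~\cite{GT04}, gives
\begin{equation}\label{eq:kahn}
Z\le 2^{n/(2d)}(1+\lambda)^{n/2}.
\end{equation}
A \emph{cover} of a graph is a set of vertices that meets every edge. For a subgraph of $Q_d$, we allow a cover to be any subset of $V$ with this property. By K\H{o}nig's theorem, a bipartite graph with matching number $\nu$ has a cover of size $\nu$. If its degrees are at most $\psi$, then it has at most $\psi\nu$ edges.

\medskip

The mixing time $\tmix$ of an irreducible chain $P$ with stationary measure $\mu$ is the least time after which its total variation distance from $\mu$ is at most $1/4$, for every starting state. Write $Q(\cA):=\sum_{I\in\cA,\,J\notin\cA}\mu(I)P(I,J)$, and let $\Phi$ be the minimum of $Q(\cA)/\mu(\cA)$ over all $\cA$ with $0<\mu(\cA)\le1/2$.

\begin{lemma}[{see \cite[Chapters 7, 12 and 13]{LP17}}]\label{lem:cheeger}
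We have $\tmix\ge 1/(4\Phi)$. If $P$ is reversible and has no negative eigenvalues, then $\tmix\le \lceil 2\Phi^{-2}\log(4/\min_I\mu(I))\rceil$.
\end{lemma}

Glauber dynamics with flips has no negative eigenvalues. Indeed, the Glauber update is an average of orthogonal projections in $L^2(\mu)$, and the random flip is an orthogonal projection that commutes with it.

We use the small-set expansion theorem~\cite[Section 9.5]{OD14} in the following form.

\begin{lemma}\label{lem:sse}
If $f:V\to\{0,1\}$ has mean $\delta$ and $0\le\rho\le1$, then its Fourier coefficients satisfy $\sum_{T\subseteq[d]}\rho^{|T|}\hat f(T)^2\le\delta^{2/(1+\rho)}$.
\end{lemma}

Deleting the last coordinate identifies each parity class of $Q_d$ with $Q_{d-1}$, and turns neighborhoods into closed neighborhoods; see K\"orner and Wei~\cite{KW84}. Harper's theorem~\cite{Ha66}, together with Lov\'asz's form of the Kruskal--Katona theorem~\cite[Problem 13.31]{Lo93}, therefore gives the following.

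\begin{theorem}\label{thm:harper}
Let $T$ be contained in one parity class of $Q_d$. Suppose that $|T|=\sum_{i>k}\binom{d-1}{i}+\binom{z}{k}$, where $k$ is an integer, $z$ is real and $1\le k\le z\le d-1$. Then $|N(T)|\ge\sum_{i\ge k}\binom{d-1}{i}+\binom{z}{k-1}$.
\end{theorem}

\begin{corollary}\label{cor:harper}
\begin{enumerate}[(i)]
\item There is $\omega=\omega(d)\to\infty$ such that $|N(T)|\ge(1+\omega/\sqrt d)|T|$ whenever $T$ lies in one parity class of $Q_d$ and $|T|\le n/d$.
\item Let $1\le j\le r$, and let $S$ be a set of at most $\binom{2r-j}{r}$ vertices of $Q_{2r}$ with weights in $\{r,r-2,r-4,\dots\}$. Then $S$ has at least $(1+\frac{j-1}{r})|S|$ neighbors of weight less than $r$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that the sets are nonempty.

(i) Write $|T|$ as in Theorem~\ref{thm:harper}. Comparing the two sums term by term gives $|N(T)|\ge\frac{k}{d-k}|T|$. As $\sum_{i>k}\binom{d-1}{i}\le n/d$, the central limit theorem shows that $(k-d/2)/\sqrt d\to\infty$.

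(ii) Write $|S|=\binom zr$ with $r\le z\le 2r-j$. Obtain $T$ from $S$ by adding all vertices of weights $r+2,r+4,\dots$, of which there are $\sum_{i>r}\binom{2r-1}{i}$. At most $\sum_{i\ge r}\binom{2r-1}{i}$ vertices of $N(T)$ have weight greater than $r$, and the others are neighbors of $S$. By Theorem~\ref{thm:harper}, the number of these others is at least $\binom z{r-1}\ge\frac{r}{r-j+1}|S|$.
\end{proof}

We finish with two ways of cutting the cube into pieces. The second is the usual ball-carving construction; see, e.g.,~\cite{CCGGP98}.

\begin{lemma}\label{lem:sep}
There is an absolute constant $c>0$ such that every $U\subseteq V$ with $|U|\ge n^{0.9}$ has a partition $U=U_1\cup S\cup U_2$ in which $|U_1|,|U_2|\le(1-c)|U|$, $|S|=O(|U|/\sqrt d)$, and the distance between $U_1$ and $U_2$ exceeds $2$.
\end{lemma}
\begin{proof}
Choose $z\in V$ uniformly and let $h(x):=\operatorname{dist}(x,z)-d/2$. Let $U_1$, $S$ and $U_2$ be the parts of $U$ on which $h<-1$, $|h|\le1$ and $h>1$, respectively. Then $\EE|S|\le3|U|/\sqrt d$.

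If $\operatorname{dist}(x,y)\ge d/4$, then $h(x)=\xi+\xi'$ and $h(y)=\xi-\xi'$ for independent centered binomial variables $\xi$ and $\xi'$, where $\xi'$ has at least $d/4$ trials. With probability $\Omega(1)$ we have $|\xi|\le\sqrt d$ and $\xi'<-2\sqrt d$, and then $x\in U_1$ and $y\in U_2$. A ball of radius $d/4$ has at most $n^{0.82}$ vertices, so $\EE[|U_1||U_2|]=\Omega(|U|^2)$. Hence $|U_1||U_2|=\Omega(|U|^2)$ with probability $\Omega(1)$, and Markov's inequality for $|S|$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:carve}
There is $S\subseteq V$ with $|S\cup N(S)|=O(n\sqrt{(\log d)/d})$ such that every component of $Q_d-S$ has at most $n/d$ vertices.
\end{lemma}
\begin{proof}
Let $r:=\lfloor d/2-\sqrt{d\log d}\rfloor$ and $b(k):=\sum_{i\le k}\binom di$. Choose independent uniform centers $z_1,z_2,\ldots\in V$, and assign each vertex to the first center within distance $r$. By Hoeffding's inequality, each of the resulting cells has at most $b(r)\le n/d$ vertices. Let $S$ consist of the vertices that have a neighbor in another cell.

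Given $x$, consider the first center within distance $r+2$ of $x$. If it is within distance $r-2$, then the ball of radius $2$ around $x$ lies in one cell, so $x\notin S\cup N(S)$. Thus $\PP[x\in S\cup N(S)]\le4\binom d{r+2}/b(r+2)$. This is $O(\sqrt{(\log d)/d})$, because the $\lfloor\sqrt{d/\log d}\rfloor$ largest terms of $b(r+2)$ are within a constant factor of each other.
\end{proof}

\section{A wall along the equator}\label{sec:wall}

We first study one side of the wall. Fix an integer $m$ with $d/2-1\le m\le d/2$, and let $\Lambda$ be the subgraph of $Q_d$ induced by the vertices of weight at most $m$. The \emph{depth} of such a vertex $x$ is $m-|x|$. Let $X$ and $Y$ be the sets of vertices of even and odd depth, respectively. In this section, $N(\cdot)$ denotes the neighborhood in $\Lambda$.

We think of $Y$ as the occupied class and of $X$ as the possible defects. Since $|X|>|Y|$, large subsets of $X$ do not expand. To quantify the expansion of small subsets, define
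\[
\ell_u:=\frac{\min\{u,\sqrt d\}+\log d}{d}\qquad\text{and}\qquad \ell(S):=\sum_{x\in S}\ell_{m-|x|}.
\]
We need two isoperimetric inequalities. The first loses a fixed multiple of $\ell(S)$, but tolerates exceptional edges.

\begin{lemma}\label{lem:flow}
There is an absolute constant $C_0$ such that, for all $S\subseteq X$ and $F\subseteq Y$,
\[
|F|-|S|+\frac2d\,e(S,Y\setminus F)\ge-C_0\,\ell(S).
\]
\end{lemma}
\begin{proof}
It suffices to give the edges of $\Lambda$ weights in $[0,2/d]$ whose sum is $1$ at each vertex of $Y$ and at least $1-C_0\ell_u$ at each vertex of even depth $u$. The lemma then follows by summing the weights of the edges that meet $S$.

For odd $u\ge-1$, let $\theta_u:=\max\{0,1-(u+1)^2/d\}$. At a vertex of odd depth $u$, give weight $(1+\theta_u)/d$ to each edge leading to depth $u-1$, and weight $(1-\theta_u)/d$ to each edge leading to depth $u+1$. The sum at this vertex is
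\[
\zeta_u=1+\theta_u\,\frac{d-2m+2u}{d}\in[1,1+O(\ell_u)].
\]
The sum at a vertex of even depth $u$ is
\[
\frac{(m-u)(1+\theta_{u+1})+(d-m+u)(1-\theta_{u-1})}{d}
=1-\theta_{u-1}\frac{d-2m+2u}{d}-\frac{m-u}{d}(\theta_{u-1}-\theta_{u+1}),
\]
which is $1-O(\ell_u)$. This formula is also valid for $u=0$, as $\theta_{-1}=1$. Finally, divide the weights at each vertex of odd depth $u$ by $\zeta_u$.
\end{proof}

The second inequality allows no exceptional edges, but gains an arbitrarily large multiple of $\ell(S)$.

\begin{lemma}\label{lem:iso}
For every $K_0\ge1$ there is $C_1\ge1$ such that, for large $d$, every $S\subseteq X$ with $|S|\le n/d^{C_1}$ satisfies $|N(S)|-|S|\ge K_0\,\ell(S)$.
\end{lemma}
\begin{proof}
All implicit constants in this proof are absolute. Let $\eta\in(0,1/100)$ be small in terms of $K_0$, and put $r:=\lfloor\eta d\rfloor$ and $C_1:=10/\eta$. Suppose for a contradiction that $t:=|N(S)|-|S|<K_0\ell(S)$. In particular, $S$ is nonempty.

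Let $s_u$ and $f_u$ be the numbers of vertices of depth $u$ in $S$ and $N(S)$, respectively. All sums over $u$ below run over even $u\ge0$. Counting the edges between two consecutive layers gives
\[
a_u:=f_{u+1}-\rho_us_u\ge0,\qquad\text{where }\rho_u:=\frac{m-u}{d-m+u+1}\ge1-\frac{6(u+1)}d.
\]
Let $v\ge0$ be even. The vertices of $S$ of depth greater than $v$ have all their $Q_d$-neighbors in $\Lambda$, at depth greater than $v$. Applying Corollary~\ref{cor:harper}(i) to these vertices, we obtain
\begin{equation}\label{eq:cutoff}
\sum_{u<v}a_u+\frac{\omega}{\sqrt d}\sum_{u>v}s_u\le t+s_v+\frac6d\sum_{u<v}(u+1)s_u .
\end{equation}

To bound the $a_u$ from below, choose a uniform set $J$ of $2r$ coordinates, and fix the other coordinates to a uniform string of weight $m-r$. This gives a random copy $H$ of $Q_{2r}$ whose middle layer has depth $0$. A vertex of depth $u$ belongs to $H$ with probability $\pi_u=\binom{2r}{r-u}/\binom d{m-u}$, which is zero for $u>r$. Put $w_u:=\pi_u/\pi_0$.

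\begin{claim}\label{claim:restrict}
$\displaystyle\sum_uw_{u+1}f_{u+1}\ge\Big(1+\frac{\log d}{r}\Big)\sum_uw_us_u-\frac{|S|}d.$
\end{claim}
\begin{proof}[Proof of the claim]
Let $S':=S\cap H$ and $j:=\lceil\log d\rceil+1$. We have $\binom{2r-j}{r}\ge3^{-j}\binom{2r}r\ge4^r/d^2$. Hence Corollary~\ref{cor:harper}(ii) applies whenever $|S'|\le4^r/d^2$, and in all cases
\begin{equation}\label{eq:sub}
|N(S)\cap H|\ge\Big(1+\frac{\log d}{r}\Big)|S'|-\frac{2d^2}{4^{r}}|S'|^2 .
\end{equation}
Let $\delta:=|S|/n$ and $f:=\mathbf 1_S$. If the coordinates outside $J$ were fixed uniformly, with no condition on their weight, then the expectation of $(|S'|/4^r)^2$ would be
\[
\sum_T\hat f(T)^2\,\PP[T\cap J=\emptyset]\le\sum_T\hat f(T)^2\Big(1-\frac{2r}d\Big)^{|T|}\le\delta^{1+r/d},
\]
by Lemma~\ref{lem:sse}. The condition on the weight holds with probability at least $1/d$, independently of $J$. Thus $\EE|S'|^2\le 16^rd\,\delta^{1+r/d}$. Moreover, $\pi_0\ge4^r/n$ and $\delta^{r/d}\le d^{-5}$. Take expectations in~\eqref{eq:sub} and divide by $\pi_0$. The last term contributes at most $2d^3\delta^{r/d}|S|\le|S|/d$.
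\end{proof}

For $0\le u\le r$ we have
\begin{equation}\label{eq:ratio}
w_{u+1}\rho_u=\frac{r-u}{r+u+1}\,w_u\le\Big(1-\frac ur\Big)w_u.
\end{equation}
For $u\le2\sqrt r$ we also have $w_u\ge\binom{2r}{r-u}/\binom{2r}r=\Omega(1)$. So Claim~\ref{claim:restrict} implies
\begin{equation}\label{eq:alower}
\sum_uw_{u+1}a_u\ge\Omega(\Sigma)-\ell(S),\qquad\text{where }\Sigma:=\sum_{u\le2\sqrt r}\frac{u+\log d}{r}\,s_u.
\end{equation}
On the other hand, the equality in~\eqref{eq:ratio} shows that
\[
\log\frac{w_{u+1}}{w_u}\le-\frac{2u+1}{2r}+\frac{2u+3}{m-u}\le-\frac{2u+1}{d}
\]
for every integer $0\le u<r$. Hence $w_u\le e^{-u^2/d}$ for all $u\ge0$.

We now average~\eqref{eq:cutoff} in two ways. First, let $v$ be a random even number with $\PP[v>u]=e^{-(u+1)^2/d}$ for even $u\ge0$. Then both $\PP[v=u]$ and $\frac{u+1}{d}\PP[v>u]$ are $O(\ell_u)$. Thus $\sum_uw_{u+1}a_u\le t+O(\ell(S))$, and~\eqref{eq:alower} gives $\Sigma=O(K_0\ell(S))$. Second, let $v$ be uniform among the even numbers in $[\sqrt r,2\sqrt r]$. This gives
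\[
\frac{\omega}{\sqrt d}\sum_{u>2\sqrt r}s_u\le t+O(\Sigma)=O(K_0\ell(S)).
\]
Combining the two estimates,
\[
\ell(S)\le\frac rd\,\Sigma+\frac2{\sqrt d}\sum_{u>2\sqrt r}s_u=O\big(K_0(\eta+1/\omega)\big)\,\ell(S).
\]
This is a contradiction when $\eta$ is small and $d$ is large.
\end{proof}

Call a nonempty set $A\subseteq X$ \emph{linked} if it is connected in the graph that joins two vertices of $X$ when they have a common neighbor in $Y$. Its \emph{weight} is $w(A):=\lambda^{|A|}q^{|N(A)|}$.

\begin{lemma}\label{lem:peierls}
There is $C_2=C_2(\lambda)$ such that, with $s:=n/d^{C_2}$, for every $a\ge1$,
\[
\sum_{A\text{ linked},\ a\le|A|\le s}w(A)\le n\,d^{\,1-3\max\{a,d\}/d}.
\]
\end{lemma}
\begin{proof}
Let $K_0$ be large in terms of $\lambda$, take $C_1$ from Lemma~\ref{lem:iso}, and put $C_2:=C_1+2$. We approximate each linked set $A$ with $|A|\le s$ by Sapozhenko's two greedy steps~\cite{Sa87,Ga11}.

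Start with $T_1=\emptyset$. While some $x\in A$ has more than $\psi$ neighbors outside $N(T_1)$, add it to $T_1$. Let $S_1$ be the set of all $x\in X$ with at most $\psi$ neighbors outside $N(T_1)$. Next, start with $T_2=\emptyset$. While some $y\in Y\setminus N(A)$ has more than $\psi$ neighbors in $S_1\setminus N(T_2)$, add it to $T_2$. Finally, let
\[
S:=S_1\setminus N(T_2)\qquad\text{and}\qquad F:=N(T_1)\cup\{y\in Y:|N(y)\cap S|>\psi\}.
\]
Then $A\subseteq S$ and $F\subseteq N(A)$, and the bipartite graph $G'$ between $S$ and $Y\setminus F$ has maximum degree at most $\psi$. Write $f:=|F|$. Each vertex of $S_1$ has at least $m-\psi\ge d/3$ neighbors in $N(T_1)$, so
\[
f\ge d/3\qquad\text{and}\qquad|A|\le|S|\le|S_1|\le3f\le 3ds\le n/d^{C_1}.
\]

We first count the pairs $(S,F)$ with a given $f$. The pair is determined by $T:=T_1\cup T_2$, and $|T|\le(f+|S_1|)/\psi\le4f/\psi$. Every vertex of $A$ is within distance $2$ of $T_1$, and every vertex of $T_2$ is within distance $3$ of $T_1$. Hence $T$ is connected in the sixth power of $Q_d$. An $n$-vertex graph of maximum degree $\Delta$ has at most $n(e\Delta)^{k}$ connected sets of size $k$, so there are at most $nd^{28f/\psi}$ pairs.

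Now fix a pair, and let $\nu$ be the matching number of $G'$. Let $A_p$ contain each vertex of $S$ independently with probability $p$. The total weight of the sets $A$ that produce the pair is at most
\begin{equation}\label{eq:recon}
q^{|F|-|S|}\,\EE\big[q^{|N(A_p)\setminus F|}\big]\le q^{|F|-|S|}(1-p+pq)^{\nu}=q^{|F|-|S|+\kappa\nu},
\end{equation}
where we counted only the neighbors along a maximum matching of $G'$.

Let $W$ be a cover of $G'$ of size $\nu$. Then $N(S\setminus W)\subseteq F\cup(W\cap Y)$. Since $\ell_u\le2/\sqrt d$ for all $u$, Lemma~\ref{lem:iso} applied to $S\setminus W$ gives, for large $d$,
\[
|F|-|S|+\tfrac32\nu\ge K_0\,\ell(S).
\]
Since $G'$ has at most $\psi\nu$ edges, Lemma~\ref{lem:flow} gives
\[
|F|-|S|+\tfrac\kappa4\nu\ge-C_0\,\ell(S).
\]
Adding these inequalities with coefficients $\kappa/2$ and $1-\kappa/2$, we find that the exponent in~\eqref{eq:recon} is at least
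\[
\Big(\frac{\kappa K_0}2-C_0\Big)\ell(S)\ge\Big(\frac{\kappa K_0}2-C_0\Big)\frac{|S|\log d}{d}.
\]
We use this if $|S|\ge f/2$. If $|S|<f/2$, then the exponent is at least $f/2$. For $K_0$ and $d$ large, \eqref{eq:recon} is in either case at most $d^{-28f/\psi-10f/d}$. The sum in the lemma is therefore at most
\[
n\sum_{f\ge\max\{a,d\}/3}d^{-10f/d}\le n\,d^{\,1-3\max\{a,d\}/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $m:=\lfloor(d-1)/2\rfloor$ and
\[
D_*:=\big\{x\in V:|x|\in\{m-1,m-3,\dots\}\cup\{m+2,m+4,\dots\}\big\}.
\]
This is an independent set of size $n/2-\binom{d-1}{m}$. Join two vertices outside $D_*$ if they have a common neighbor in $D_*$. The \emph{defects} of an independent set $I$ are the components of $I\setminus D_*$ in this auxiliary graph. Every defect lies entirely in $\{|x|\le m\}$ or entirely in $\{|x|\ge m+1\}$. The first half is $\Lambda$, and $D_*$ meets it in $Y$. After complementing all coordinates, the same is true of the second half, with $\lfloor d/2\rfloor$ in place of $m$. Thus Lemma~\ref{lem:peierls} applies to the defects on both sides.

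Let $\Omega$ be the family of independent sets all of whose defects have size at most $s$. The total weight of the independent sets with a given admissible collection of defects $A_1,\dots,A_k$ is $(1+\lambda)^{|D_*|}\prod_iw(A_i)$. By Lemma~\ref{lem:peierls} with $a=1$,
\begin{equation}\label{eq:rare}
\mu(\Omega)\le q^{\binom{d-1}{m}}\prod_{|A|\le s}(1+w(A))\le q^{\binom{d-1}m}e^{2n/d^2}\le e^{-cn/\sqrt d}
\end{equation}
for some $c=c(\lambda)>0$. Moreover, deleting a defect from a member of $\Omega$ gives another member of $\Omega$. Hence $\mu(A\text{ is a defect}\mid\Omega)\le w(A)$.

A Glauber update can leave $\Omega$ only by adding a vertex outside $D_*$. Such a vertex merges at most $d$ defects, so one of them must already have size at least $s/(2d)$. By Lemma~\ref{lem:peierls}, the flow out of $\Omega$ under a Glauber update is at most
\[
2n\,d^{\,1-3s/(2d^2)}\,\mu(\Omega).
\]
Let $\Omega^*$ be the union of the images of $\Omega$ under all $n\cdot d!$ automorphisms of $Q_d$. By~\eqref{eq:rare}, $\mu(\Omega^*)\le1/2$. The family $\Omega^*$ is invariant under automorphisms, so only the Glauber update can leave it. Therefore
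\[
\Phi\le\frac{Q(\Omega^*)}{\mu(\Omega^*)}\le 2n^2\,d!\,d^{\,1-3s/(2d^2)}\le\frac14e^{-s/d^2},
\]
and Lemma~\ref{lem:cheeger} gives $\tmix\ge\exp(n/d^{C_2+2})$.
\end{proof}

\section{Folding a bottleneck}\label{sec:fold}

In this section we work with the two scales
\[
M:=n\sqrt{\frac{\log d}{d}}\qquad\text{and}\qquad B:=\frac{M}{\sqrt d}=\frac{n\sqrt{\log d}}{d}.
\]
A nonempty family $\cA$ is a \emph{trap} if $\nabla(\cA)\le e^{-KB}Z(\cA)$, where $K$ is large in terms of $\lambda$. No implicit constant below depends on $K$.

For $D\subseteq V$, let $\gamma(D)$ be the least number $\gamma\ge1$ such that every function $g$ on $\cI(D)$ satisfies
\[
\Var_{\mu_D}(g)\le\gamma\sum_{I\in\cI(D)}\mu_D(I)\sum_{v\in I}\big(g(I)-g(I\setminus\{v\})\big)^2 .
\]
Taking $g=\mathbf 1_\cA$ gives
\begin{equation}\label{eq:poincare}
Z_D\,\mu_D(\cA)\,\big(1-\mu_D(\cA)\big)\le\gamma(D)\,\nabla(\cA).
\end{equation}
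We need three facts about $\gamma$. If there are no edges between disjoint sets $D_1$ and $D_2$, then $\gamma(D_1\cup D_2)\le\max\{\gamma(D_1),\gamma(D_2)\}$, by tensorization of variance. In particular, $\gamma(D)=1$ if $D$ is independent. Finally,
\begin{equation}\label{eq:delete}
\gamma(D)\le(4+2\lambda)\,\gamma(D\setminus\{v\}).
\end{equation}
To see this, let $\bar g$ be the mean of $g$ under $\mu_{D\setminus\{v\}}$. Bound $(g(I)-\bar g)^2$ by $2(g(I)-g(I\setminus\{v\}))^2+2(g(I\setminus\{v\})-\bar g)^2$, and note that $I\setminus\{v\}=J$ has $\mu_D$-probability at most $(1+\lambda)\mu_D(J)$. This gives $\gamma(D)\le2+2(1+\lambda)\gamma(D\setminus\{v\})$.

Part (i) of the next lemma is a variant of the cut-width bound of Berger, Kenyon, Mossel and Peres~\cite{BKMP05}. Part (ii) lets us deform one vertex set into another while losing little weight on the way.

\begin{lemma}\label{lem:path}
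Let $U$ be a cover of $Q_d[H]$, where $H\subseteq V$. Put $b(U):=C_3(|U|/\sqrt d+n^{0.9})$, where $C_3$ is large in terms of $\lambda$.
\begin{enumerate}[(i)]
\item $\gamma(H)\le e^{b(U)}$.
\item If $D,D'\subseteq H$ and $D\triangle D'\subseteq U$, then there is a sequence $D=D_0,\dots,D_k=D'$ of subsets of $H$ such that consecutive sets differ in one vertex and $Z_{D_i}\ge e^{-b(U)}\min\{Z_D,Z_{D'}\}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|U|$. If $|U|<n^{0.9}$, then (i) follows by applying~\eqref{eq:delete} to each vertex of $U\cap H$. For (ii), delete the vertices of $D\setminus D'$ and then add those of $D'\setminus D$.

Otherwise, take the partition $U=U_1\cup S\cup U_2$ from Lemma~\ref{lem:sep}. Since $C_3$ is large,
\[
b(U_i)+|S|\log(4+2\lambda)\le b(U)\qquad\text{for }i=1,2.
\]
Let $H_1:=(H\setminus S)\cap(U_1\cup N(U_1))$ and $H_2:=H\setminus(S\cup H_1)$. The closed neighborhoods of $U_1$ and $U_2$ are disjoint. Hence there is no edge between $H_1$ and $H_2$, the set $U_i$ is a cover of $Q_d[H_i]$, and $U\cap H_i\subseteq U_i$. Part (i) now follows from~\eqref{eq:delete} and induction.

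For (ii), we start by deleting $S\cap D$ from $D$, and we end by adding $S\cap D'$ to $D'\setminus S$. This loses a factor of at most $(1+\lambda)^{|S|}$ at either end. It remains to join $D\setminus S$ to $D'\setminus S$. Put $z_i:=Z_{D\cap H_i}$ and $z_i':=Z_{D'\cap H_i}$, so that the partition functions of these two sets are $z_1z_2$ and $z_1'z_2'$. One of $z_1'z_2$ and $z_1z_2'$ is at least $\min\{z_1z_2,z_1'z_2'\}$. If it is the former, apply induction first in $H_1$ and then in $H_2$. If it is the latter, use the opposite order.
\end{proof}

We next show that a trap cannot be too light.

\begin{lemma}\label{lem:heavy}
Every trap $\cA$ satisfies $Z(\cA)\ge e^{-O(M)}Z$.
\end{lemma}
\begin{proof}
Take $S$ from Lemma~\ref{lem:carve}. For $\sigma\in\cI(S)$, the independent sets $I$ with $I\cap S=\sigma$ are the sets $\sigma\cup J$ with $J\in\cI(D_\sigma)$, where $D_\sigma:=V\setminus(S\cup N(\sigma))$. Their total weight is
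\[
z_\sigma=\lambda^{|\sigma|}Z_{D_\sigma}\ge\min\{1,\lambda\}^{|S|}\,q^{|S\cup N(S)|}\,Z=e^{-O(M)}Z.
\]
Every component of $Q_d[D_\sigma]$ has at most $n/d$ vertices, so $\gamma(D_\sigma)\le e^{O(B)}$ by Lemma~\ref{lem:path}(i). Let $\alpha_\sigma:=\mu(\cA\mid I\cap S=\sigma)$. Applying the definition of $\gamma(D_\sigma)$ to $J\mapsto\mathbf 1_\cA(\sigma\cup J)$ and summing over $\sigma$, we get
\[
\sum_\sigma z_\sigma\alpha_\sigma(1-\alpha_\sigma)\le e^{O(B)}\nabla(\cA)<\frac12Z(\cA)=\frac12\sum_\sigma z_\sigma\alpha_\sigma .
\]
Thus $\alpha_\sigma>1/2$ for some $\sigma$, and $Z(\cA)\ge z_\sigma/2$.
\end{proof}

Now we find one vertex set that captures a good part of a trap. The usual container algorithm~\cite{KW82,Sa87} loses a factor $\exp(O(n(\log d)/d))$, which is slightly too much. We reduce the loss by first revealing the independent set on a sparse random set of vertices.

\begin{lemma}\label{lem:container}
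For every trap $\cA$ there is $D\subseteq V$ such that $Q_d[D]$ has a cover of size $O(M)$ and $Z(\cA\cap\cI(D))\ge e^{-O(B)}Z(\cA)$.
\end{lemma}
\begin{proof}
Given $H\subseteq V$ and $I\in\cI(H)$, start with $T=\emptyset$. While some vertex of $I$ has more than $\psi$ neighbors in $H\setminus N(T)$, add the first such vertex to $T$. Let $D(H,I)$ consist of the vertices of $H\setminus N(T)$ that have at most $\psi$ neighbors in $H\setminus N(T)$. The set $D=D(H,I)$ is determined by $H$ and $T$, contains $I$, and induces a graph of maximum degree at most $\psi$. Also,
\begin{equation}\label{eq:finger}
|T|\le(|H|-|D|)/\psi .
\end{equation}
In particular, each $H$ yields at most $\exp(O(n(\log d)/d))=e^{o(M)}$ sets $D$.

Call such a set \emph{heavy} if $Z_D\ge e^{-M}Z(\cA)$. In any collection of $e^{o(M)}$ of these sets, those that are not heavy contain independent sets of total weight $o(Z(\cA))$. Let $\nu$ be the matching number of $Q_d[D]$. Counting the edges that leave $D$ gives $|D|\le n/2+e(D)/d\le n/2+\kappa\nu/8$. Hence
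\[
Z_D\le(1+\lambda)^{|D|-2\nu}(1+2\lambda)^\nu=(1+\lambda)^{|D|-\kappa\nu}\le(1+\lambda)^{n/2-\kappa\nu/2}.
\]
By Lemma~\ref{lem:heavy}, every heavy set therefore has $\nu=O(M)$ and $\big||D|-n/2\big|=O(M)$.

Let $L:=n/\log d$ and $\theta:=\sqrt{\log d}/d$. Let $R$ contain each vertex independently with probability $\theta$, and for $I\subseteq V$ put
\[
\phi(I):=\EE\,|N(I\cap R)|=\sum_{v\in V}\Big(1-(1-\theta)^{|N(v)\cap I|}\Big).
\]
Let $D$ be heavy, and let $D_p$ contain each vertex of $D$ independently with probability $p$. Since $k\mapsto1-(1-p\theta)^k$ is concave,
\[
\EE\,\phi(D_p)=\sum_{v\in V}\Big(1-(1-p\theta)^{|N(v)\cap D|}\Big)\ge\big(1-e^{-p\sqrt{\log d}}\big)|D|\ge \frac n2-L.
\]
Adding or removing one vertex changes $\phi$ by at most $d\theta=\sqrt{\log d}$. By the bounded differences inequality, the sets $I\subseteq D$ with $\phi(I)<n/2-2L$ have total weight at most
\[
(1+\lambda)^{|D|}\exp\Big(-\frac{2n}{\log^3d}\Big)\le e^{-M}Z(\cA).
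\]
Summing over the heavy sets of the form $D(V,I)$, we see that all but an $o(1)$ fraction of the weight of $\cA$ is carried by sets with $\phi(I)\ge n/2-2L$. For each such $I$, the bounded differences inequality also shows that $|N(I\cap R)|\ge n/2-3L$ with probability $1-o(1)$. We may thus fix $R$ with $|R|\le2B$ such that this last bound holds for at least half of $\cA$, by weight.

Assign to each such $I$ the set $D(H,I)$ with $H:=V\setminus N(I\cap R)$. At most $2^{|R|}e^{o(M)}=e^{o(M)}$ sets arise in this way, so at least a third of $\cA$, by weight, is assigned a heavy set. In that case $|H|\le n/2+3L$ and $|D|\ge n/2-L$, so $|T|\le4L/\psi$ by~\eqref{eq:finger}. The number of heavy sets assigned is therefore at most
\[
2^{|R|}\sum_{k\le4L/\psi}\binom nk\le 4^{B}e^{O(n/d)}=e^{O(B)}.
\]
One of them satisfies the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\cA$ be a trap. Call a pair $(D,W)$ of subsets of $V$ \emph{admissible} if $W$ is a cover of $Q_d[D]$ and $\mu_D(\cA)\ge1/2$. Define
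\[
\Psi(D,W):=\log Z_D-\frac{|W|}{\sqrt d}.
\]
Consider the set $D$ from Lemma~\ref{lem:container} with its cover $W$. By~\eqref{eq:poincare} and Lemma~\ref{lem:path}(i), we have $1-\mu_D(\cA)\le e^{O(B)-KB}$. So this pair is admissible, and $\Psi(D,W)\ge\log Z(\cA)-O(B)$.

Call an admissible pair \emph{optimal} if it maximizes $\Psi$ among admissible pairs. Every admissible pair has $Z_D\le2Z(\cA)$. It follows that every optimal pair satisfies
\begin{equation}\label{eq:optimal}
|W|=O(M),\qquad Z_D\ge e^{-O(B)}Z(\cA),\qquad |D|\ge n/2-O(M),
\end{equation}
where the last bound uses Lemma~\ref{lem:heavy}.

Fix coordinates $i\ne j$ and bits $a,a'$. Let $V_+$ and $V_-$ be the sets of vertices with $(x_i,x_j)=(a,a')$ and $(x_i,x_j)=(1-a,1-a')$, respectively, and let $V_0$ be the set of remaining vertices. There are no edges between $V_+$ and $V_-$. The map that fixes $V_0$, and changes both coordinates $i$ and $j$ elsewhere, is an automorphism of $Q_d$. The \emph{fold} $\tau_\pm:V\to V$ applies this reflection on $V_\mp$ and is the identity elsewhere. Each fold is a graph homomorphism, so $W_\pm:=\tau_\pm^{-1}(W)$ is a cover of the graph induced by $D_\pm:=\tau_\pm^{-1}(D)$.

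\begin{claim}\label{claim:fold}
If $(D,W)$ is optimal, then so are $(D_+,W_+)$ and $(D_-,W_-)$.
\end{claim}
\begin{proof}[Proof of the claim]
For $\sigma\in\cI(D\cap V_0)$, let $z_\pm(\sigma):=Z_{(D\cap V_\pm)\setminus N(\sigma)}$. Then
\[
Z_D=\sum_\sigma\lambda^{|\sigma|}z_+(\sigma)z_-(\sigma)\qquad\text{and}\qquad Z_{D_\pm}=\sum_\sigma\lambda^{|\sigma|}z_\pm(\sigma)^2.
\]
By the Cauchy--Schwarz inequality, $Z_D^2\le Z_{D_+}Z_{D_-}$. Since $|W_+|+|W_-|=2|W|$, we get
\begin{equation}\label{eq:rp}
\Psi(D_+,W_+)+\Psi(D_-,W_-)\ge2\Psi(D,W).
\end{equation}
By symmetry, we may assume that $\Psi(D_+,W_+)\ge\Psi(D,W)$. Then $Z_{D_+}\ge e^{-O(B)}Z(\cA)$ by~\eqref{eq:optimal}. We show that $(D_+,W_+)$ is admissible.

Call an edge of $Q_d$ \emph{exceptional} if it has both ends or neither end in $D$. The edges in a given direction form a perfect matching. At most $|W|$ of them have both ends in $D$, and hence at most $|W|+n/2-|D|$ have neither. So each direction has $O(M)$ exceptional edges. If $x\in D\triangle D_+$, then exactly one of $x$ and $x+e_i+e_j$ lies in $D$, so the path $x,\ x+e_i,\ x+e_i+e_j$ contains an exceptional edge. Thus $|D\triangle D_+|=O(M)$.

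Apply Lemma~\ref{lem:path} with $H=D\cup D_+$ and $U=W\cup(D\triangle D_+)$. We obtain a sequence from $D$ to $D_+$ in which every set $D'$ has $Z_{D'}\ge e^{-O(B)}Z(\cA)$. As $U$ is a cover of $Q_d[D']$, we also have $\gamma(D')\le e^{O(B)}$. By~\eqref{eq:poincare},
\begin{equation}\label{eq:zeroone}
\mu_{D'}(\cA)\big(1-\mu_{D'}(\cA)\big)\le e^{O(B)-KB}=o(1).
\end{equation}
So $\mu_{D'}(\cA)$ is always close to $0$ or close to $1$. It cannot jump between these alternatives in one step, because $\mu_{D'\setminus\{v\}}\le(1+\lambda)\mu_{D'}$. As it starts close to $1$, the pair $(D_+,W_+)$ is admissible.

Hence $(D_+,W_+)$ is optimal, and $\Psi(D_+,W_+)=\Psi(D,W)$. Now~\eqref{eq:rp} gives $\Psi(D_-,W_-)\ge\Psi(D,W)$, and the same argument shows that $(D_-,W_-)$ is optimal.
\end{proof}

For $j=2,\dots,d$ in turn, apply the fold that sends $(x_1,x_j)=(1,1)$ to $(0,0)$, followed by the fold that sends $(0,1)$ to $(1,0)$. The composition $\tau$ of these folds maps $\Ev$ to $(0,0,\dots,0)$ and $\Od$ to $(1,0,\dots,0)$. If $(D,W)$ is optimal, then so is $(\tau^{-1}(D),\tau^{-1}(W))$, by repeated use of Claim~\ref{claim:fold}. But $\tau^{-1}(D)$ is one of $\emptyset$, $\Ev$, $\Od$ and $V$. By~\eqref{eq:optimal} it is not $\emptyset$, and it is not $V$, since every cover of $Q_d$ has at least $n/2$ vertices. Thus it is $\Ev$ or $\Od$. Finally, \eqref{eq:zeroone} holds for the first set of every optimal pair, so $\mu_{\tau^{-1}(D)}(\cA)=1-o(1)$.
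\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $0<\mu(\cA)\le1/2$. A Glauber update deletes a given occupied vertex with probability $q/n$. If $\cA$ is not a trap, then reversibility gives
\[
Q(\cA)\ge\frac{q}{2n}\cdot\frac{\nabla(\cA)}Z\ge\frac q{2n}\,e^{-KB}\mu(\cA).
\]
If $\cA$ is a trap, then so is its complement $\cA^c$, which has the same boundary and at least the same weight. By Lemma~\ref{lem:key}, we may assume that $\mu_\Ev(\cA)\ge3/4$ and $\mu_\Od(\cA^c)\ge3/4$, the other case being symmetric. The flip maps $\mu_\Ev$ to $\mu_\Od$. So with $\mu_\Ev$-probability at least $1/2$, an independent set belongs to $\cA$ while its flip does not. A Glauber update leaves any state unchanged with probability at least $pq$. Together with~\eqref{eq:kahn}, this gives
\[
Q(\cA)\ge\frac{pq}{4}\cdot\frac{Z_\Ev}{Z}\ge\frac{pq}4\,2^{-n/(2d)}.
\]
Hence $\Phi\ge e^{-2KB}$. As $\log(1/\min_I\mu(I))=O(n)$, Lemma~\ref{lem:cheeger} gives $\tmix\le e^{5KB}$.
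\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\textbf{The power of $d$.}
Theorem~\ref{thm:main} shows that $\log\tmix=n/d^{\Theta(1)}$, but it does not determine the power. Our lower bound loses a large power of $d$ because Lemma~\ref{lem:iso} only applies to sparse sets. The Kruskal--Katona theorem suggests that the true cost of moving the wall by one layer has order $n/d^{3/2}$, though we have not proved this. In the upper bound, $B$ is the product of two quantities: the scale $M$ from Lemma~\ref{lem:heavy}, and the proportion $1/\sqrt d$ of vertices that Lemma~\ref{lem:sep} removes. We suspect that walls can be cut more cheaply than general vertex sets, and that $\log\tmix=n/d^{3/2+o(1)}$.

\medskip

\noindent\textbf{Other starting states.}
By~\eqref{eq:rare}, the states that cause slow mixing are extremely rare under $\mu$. Theorem~\ref{thm:main} therefore does not rule out fast convergence from a well-chosen initial state, as in~\cite{GS23}. A natural case is the empty set. From there, the two phases may appear in different parts of the cube, and it would be interesting to know whether the walls between them typically become pinned.

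\end{document}
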